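\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\d}{\partial}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Dinf}{\mathcal{D}^{\infty}}
\newcommand{\supp}{\mathop{\rm supp}}
\begin{document}
\title[The theorem of supports with analytic coefficients]{On the theorem of supports for operators with analytic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We extend the theorem of supports of Titchmarsh and Lions to convolution operators on $\R^n$ whose kernels depend analytically on the point: the convex hulls of the supports add under composition. We also prove that the holomorphic differential operators of infinite order on a connected complex manifold form a ring without zero divisors, whose only units are the nowhere vanishing functions. The proofs use a product formula for plurisubharmonic limits of symbols, together with a lower bound obtained from the watermelon argument of \cite{DKSU}.
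\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Main results}
In 1926 Titchmarsh \cite{T} proved that the endpoints of the supports of two compactly supported functions on the line add under convolution. Lions \cite{L} extended this to $\R^n$: for compactly supported distributions, the convex hull of $\supp(f*g)$ is the sum of the convex hulls of $\supp f$ and $\supp g$. Thus no cancellation can shorten the reach of a product of two translation invariant operators. Does this remain true for operators
\begin{equation}
\label{Intro:Op}
   Pu(x)=\langle k_x,u(x+\cdot)\rangle, \quad u\in C^\infty(\R^n),
\end{equation}
whose kernel $k_x$ varies with $x$? For smooth dependence on $x$ the answer is no, as one sees from two multiplication operators with disjoint supports. The question therefore concerns analytic dependence.

Let $\A$ be the set of operators \eqref{Intro:Op} with the following properties. The distribution $k_x$ is defined for $x$ in a connected open neighbourhood $U\subset\C^n$ of $\R^n$, which may depend on $P$. It is supported in a compact subset of $\R^n$ independent of $x$. Finally, $\langle k_x,\phi\rangle$ is holomorphic in $U$ for every $\phi\in C^\infty(\R^n)$. We put
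$$ \Sigma(P)=\overline{\bigcup_{x\in\R^n}\supp k_x}, \qquad S(P)=\textrm{convex hull of }\Sigma(P). $$
If $k_x$ and $l_x$ are the kernels of $P$ and $Q$, the kernel of $PQ$ is
\begin{equation}
\label{Intro:Comp}
   \phi\mapsto\big\langle k_x(y),\langle l_{x+y},\phi(y+\cdot)\rangle\big\rangle.
\end{equation}
Hence $\A$ is an algebra and $S(PQ)\subset S(P)+S(Q)$.

Equality is classical when the kernels do not depend on $x$. It also holds for differential operators, because principal symbols multiply. The closest earlier work we know of concerns convolutions governed by a group law. Weiss \cite{W} excluded zero divisors on locally compact abelian groups without nontrivial compact subgroups, and Garncarek \cite{G} did so on simply connected supersolvable Lie groups. Recently Qin \cite{Q} studied zero divisors for the twisted convolution of distributions with conic support. For compact supports, twisted convolution is the case $k_x=e^{i\sigma(x,\cdot)}f$ of \eqref{Intro:Comp}, with $\sigma$ bilinear. Our first result assumes nothing about the dependence on $x$ beyond analyticity.

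\begin{thm}
\label{Intro:SuppThm}
   Let $n\geq1$ and let $P,Q\in\A$ be nonzero. Then $PQ\neq0$ and
   $$ S(PQ)=S(P)+S(Q). $$
\end{thm}

A similar question arises when the kernel is concentrated at the origin but has infinite order. A differential operator of infinite order on an open set $D\subset\C^n$ is a series $P=\sum a_\alpha(x)\d^\alpha$ whose symbol $p(x,\xi)=\sum a_\alpha(x)\xi^\alpha$ is holomorphic on $D\times\C^n$ and is $O(e^{\eps|\xi|})$ for every $\eps>0$, locally uniformly in $x$. Products are given by the convergent Leibniz series
\begin{equation}
\label{Intro:Leibniz}
   \sum_\alpha\frac{1}{\alpha!}\,\d_\xi^\alpha p\;\d_x^\alpha q.
\end{equation}
On a complex manifold these operators, which include those of finite order, form the sheaf of rings $\Dinf$ of Sato, Kawai and Kashiwara \cite{SKK}. They are exactly the continuous local operators on holomorphic functions \cite{I}.

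Such operators have no principal symbol, so the usual proof that a product of nonzero differential operators is nonzero is unavailable. Aoki's exponential calculus \cite{A} composes and inverts, microlocally, symbols without zeros. But the zeros of a symbol of infinite order may accumulate in every direction at infinity.

\begin{thm}
\label{Intro:DinfThm}
   Let $X$ be a connected complex manifold.
   \begin{itemize}
      \item[(i)] The ring $\Dinf(X)$ has no zero divisors.
      \item[(ii)] Its invertible elements are the multiplications by nowhere vanishing holomorphic functions.
   \end{itemize}
\end{thm}

In particular $\Dinf(X)$ has no idempotents other than $0$ and $1$. To our knowledge the questions answered by these two theorems were open, although we have not seen them recorded as conjectures.

\subsection{The plurisubharmonic approach}
The symbol of the operator \eqref{Intro:Op} is
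$$ p(x,\xi)=\langle k_x,e^{y\cdot\xi}\rangle, \quad (x,\xi)\in U\times\C^n, $$
where $y\cdot\xi=\sum y_j\xi_j$. With constant coefficients, symbols multiply. The theorem of supports then reduces to a statement on the limits of the plurisubharmonic functions $\tau^{-1}\log|p(\tau\xi)|$; see \cite[Chapter XVI]{H}. We follow this plan, which now requires two ingredients.

The first is a lower bound showing that a symbol has essentially its maximal size at \emph{every} large scale, so that $p$ and $q$ are large simultaneously. It comes from the method of Dos Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann \cite{DKSU} for the linearized local Calder\'on problem, itself inspired by Kashiwara's Watermelon theorem \cite{K,Sj}. Exponential decay near one ray of complex frequencies passes to the Segal-Bargmann transform. Since the support lies in a half-space, the maximum principle carries the decay to real points and removes a piece of the support. For Theorem~\ref{Intro:DinfThm}, Cauchy's inequalities supply the lower bound.

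The second ingredient replaces the identity $\log|pq|=\log|p|+\log|q|$. The later terms of \eqref{Intro:Leibniz} can be much larger than the first, so $pq$ does not approximate the symbol of $PQ$. However, a subharmonic function is touched from above by a paraboloid of fixed opening at most points. At such a point a symbol is an exponential times a slowly varying factor, and exponentials can be composed exactly. Touching by paraboloids is borrowed from the $W^{2,\eps}$ estimates for elliptic equations \cite{Lin,CC}. Its use here is close in spirit to the Wiman-Valiron method \cite{Ha}.

\section{From symbols to operators}
We use the following compactness theorem \cite[Theorem 4.1.9]{H}. Let $v_k$ be plurisubharmonic functions on a connected open set, locally uniformly bounded above, which do not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\rm loc}$ to a plurisubharmonic function $v$. Along it, for every compact set $K$, one has Hartogs' inequality
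\begin{equation}
\label{Symb:Hartogs}
   \limsup_k\,\sup_K v_k\leq\sup_K v.
\end{equation}

Let $\Omega\subset\C^n_x\times\C^n_\xi$ be open and connected. Consider positive numbers $A_k,h_k$ and positive integers $N_k$ such that
\begin{equation}
\label{Symb:Scales}
   A_k\to\infty, \qquad A_k/N_k\to0, \qquad h_kN_k\to0.
\end{equation}
A sequence of functions on $\Omega$ is \emph{negligible} if it is $O(e^{-MA_k})$ locally uniformly, for every $M$. A sequence of holomorphic functions $p_k$ has \emph{profile} $\phi$ if $A_k^{-1}\log|p_k|$ is locally uniformly bounded above and converges in $L^1_{\rm loc}$ to the plurisubharmonic function $\phi$.

\begin{thm}
\label{Symb:Product}
   Suppose that $p_k$ and $q_k$ have profiles $\phi$ and $\psi$, and that $r_k$ differs by a negligible sequence from
   \begin{equation}
   \label{Symb:Sum}
      \sum_{|\alpha|<N_k}\frac{h_k^{|\alpha|}}{\alpha!}\,\d_\xi^\alpha p_k\;\d_x^\alpha q_k.
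   \end{equation}
   Then $A_k^{-1}\log|r_k|\to\phi+\psi$ locally in measure. In particular $r_k$ is not negligible.
\end{thm}

For $P\in\A$ let $H_P(\theta)=\sup_{y\in S(P)}y\cdot\theta$. By the identity theorem, if $k_x$ vanishes on an open set for all $x$ in an open subset of $U$ or of $\R^n$, then it does so for all $x\in U$. In particular $\supp k_x\subset\Sigma(P)$ for complex $x$ too.

Let $S_\eps$ be the $\eps$-neighbourhood of $S(P)$ in $\C^n$. The Banach-Steinhaus theorem, a cutoff and Cauchy's inequalities give
\begin{equation}
\label{Symb:Carrier}
   |\langle k_x,\phi\rangle|\leq C\eps^{-s}\sup_{S_\eps}|\phi|, \quad 0<\eps\leq1,
\end{equation}
for $\phi$ holomorphic in $S_\eps$, with $C$ and $s$ locally uniform in $x\in U$. Consequently
\begin{equation}
\label{Symb:PW}
   |p(x,\xi)|\leq C(1+|\xi|)^se^{H_P(\re\xi)}.
\end{equation}
This estimate is essentially attained near real directions.

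\begin{prop}
\label{Symb:Lower}
   Let $P\in\A$ be nonzero, let $\nu\in\R^n$ be a unit vector, and let $a\in\Sigma(P)$ satisfy $a\cdot\nu=H_P(\nu)$. For every ball $V\Subset U$ and every $\rho>0$,
   $$ \liminf_{\tau\to\infty}\frac1\tau\log\sup_{x\in V,\ |\xi-\tau\nu|\leq\rho\tau}|e^{-a\cdot\xi}p(x,\xi)|\geq0. $$
\end{prop}

Theorem \ref{Symb:Product} is proved in Section 3 and Proposition \ref{Symb:Lower} in Section 4. We first derive the main results from them. The index $k$ is often omitted.

\begin{proof}[Proof of Theorem \ref{Intro:SuppThm}]
Suppose that the conclusion fails. Then
\begin{equation}
\label{Symb:Gap}
   H_{PQ}(\nu)<H_P(\nu)+H_Q(\nu)
\end{equation}
on a nonempty open cone, the left side being $-\infty$ if $PQ=0$. Convex functions are differentiable almost everywhere, so we can choose a unit vector $\nu$ in this cone at which $H_P$ and $H_Q$ are differentiable. Let $a$ and $b$ be their gradients there. The point $a$ is the unique maximizer of $y\cdot\nu$ on $S(P)$, and so belongs to $\Sigma(P)$. The same holds for $b$ and $Q$.

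Choose $\delta>0$ so that $k_x$ is holomorphic near $\{|x|\leq\delta\}$ and $l_x$ is holomorphic near the closed $(4\sqrt n+2)\delta$-neighbourhood of $S(P)$. With $p,q,r$ the symbols of $P,Q,PQ$, put
$$ \tilde p=e^{-a\cdot\xi}p(x,\xi), \quad \tilde q=e^{-b\cdot\xi}q(a+x,\xi), \quad \tilde r=e^{-(a+b)\cdot\xi}r(x,\xi). $$
Formula \eqref{Intro:Comp} gives
\begin{equation}
\label{Symb:r}
   \tilde r(x,\xi)=\big\langle k_x,\,e^{(y-a)\cdot\xi}\,\tilde q(x+y-a,\xi)\big\rangle.
\end{equation}

Let $\rho_k=1/k$. By differentiability there are positive numbers $\omega_k\to0$ such that, for real $|\theta|\leq\rho_k$,
$$ H_P(\nu+\theta)-a\cdot(\nu+\theta)\leq\omega_k\rho_k, \qquad H_Q(\nu+\theta)-b\cdot(\nu+\theta)\leq\omega_k\rho_k. $$
Set
$$ A_k=\omega_k\rho_k\tau_k, \qquad N_k=\lceil\omega_k^{1/2}\rho_k\tau_k\rceil, \qquad h_k=(\delta\rho_k\tau_k)^{-1}. $$
We take $\tau_k\geq3$ so large that $A_k\geq k\log\tau_k$, and that the suprema of $|\tilde p|$ and of $|\tilde q|$ over
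$$ |x|\leq\delta/2, \qquad |\xi-\tau_k\nu|\leq\rho_k\tau_k/2 $$
are both at least $e^{-A_k}$. Proposition \ref{Symb:Lower} makes this possible. Then \eqref{Symb:Scales} holds, and $A,N=o(\tau)$.

On $\Omega=\{|x|<1,\ |\xi|<1\}$ define
$$ p_k(x,\xi)=\tilde p\big(\delta x,\tau_k(\nu+\rho_k\xi)\big), $$
and define $q_k,r_k$ in the same way from $\tilde q,\tilde r$. By \eqref{Symb:PW}, $|p_k|,|q_k|\leq e^{2A_k}$ for large $k$. In view of the lower bounds, both sequences have profiles after passing to a subsequence.

It remains to compare $r_k$ with \eqref{Symb:Sum}. Let $|x|\leq\delta$ and $|\xi-\tau\nu|\leq\rho\tau$. The function $y\mapsto\tilde q(x+y-a,\xi)$ is holomorphic and bounded by $e^{2A}$ on $S_{1/\tau}$ and on the polydisc of centre $a$ and radius $4\delta$. Write it as its Taylor polynomial of degree $N-1$ at $a$ plus a remainder $R(y)$. Since
$$ \langle k_x,e^{(y-a)\cdot\xi}(y-a)^\alpha\rangle=\d_\xi^\alpha\tilde p, $$
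the contribution of the polynomial to \eqref{Symb:r} is exactly \eqref{Symb:Sum} after rescaling. For $y\in S_{1/\tau}$ and large $k$ we have
\begin{align*}
   |R(y)|&\leq Ce^{2A}2^{-N}, & \re\,(y-a)\cdot\xi&\leq A+C && \textrm{if } |y-a|\leq\delta,\\
   |R(y)|&\leq e^{2A}C^N, & \re\,(y-a)\cdot\xi&\leq-c\tau && \textrm{if } |y-a|\geq\delta.
\end{align*}
The last inequality holds with a fixed $c>0$ because $a$ is the unique maximizer of $y\cdot\nu$ and $\rho\to0$. By \eqref{Symb:Carrier} with $\eps=1/\tau$, the remainder contributes at most
$$ C\tau^s\big(e^{3A}2^{-N}+e^{2A}C^Ne^{-c\tau}\big), $$
which is negligible.

Theorem \ref{Symb:Product} now shows that $r_k$ is not negligible. But \eqref{Symb:Gap} and \eqref{Symb:PW}, applied to $PQ$, give $r_k=O(e^{-c'\tau_k})$ with $c'>0$. This is a contradiction.
\end{proof}

For operators of infinite order we need scales adapted to the growth of the symbols. They are provided by a variant of Borel's growth lemma. Let $D=\{x\in\C^n:|x|<3\}$.

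\begin{lem}
\label{Symb:Blowup}
   Let $P_1,\dots,P_m\in\Dinf(D)$ be nonzero, with symbols $p_j$, and suppose that one of them is not of finite order. There are sequences $x_k,\delta_k,\tau_k$ and $A_k\to\infty$ with the following properties on $\Omega=\{|x|<1\}\times\C^n$.
   \begin{itemize}
      \item[(a)] The functions $p_{j,k}(x,\xi)=p_j(x_k+\delta_kx,\tau_k\xi)$ have profiles $\phi_j$, and $\phi_j(x,0)\geq0$ for all $|x|<1$.
      \item[(b)] At least one $\phi_j$ is not identically zero.
      \item[(c)] If $r_k$ is the symbol of $P_iP_j$ rescaled in the same way, then $A_k^{-1}\log|r_k|\to\phi_i+\phi_j$ locally in measure.
   \end{itemize}
\end{lem}
\begin{proof}
Let
$$ M(\varrho,t)=\max_j\sup_{|x|\leq\varrho,\ |\xi|\leq t}\log|p_j(x,\xi)|, \qquad m_k(\varrho)=\sup_{t\geq k}\frac{M(\varrho,t)}{t}. $$
One symbol has nonzero coefficients of arbitrarily high order, so Cauchy's inequalities give $M(1,t)/\log t\to\infty$. The function $m_k$ is positive and nondecreasing on $[1,2]$, and $m_k(2)\to0$.

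Take $k$ so large that $m_k(2)\leq1/16$. Starting from $\varrho_0=1$, put $\varrho_{i+1}=\varrho_i+m_k(\varrho_i)^{1/2}$, and continue as long as $m_k(\varrho_{i+1})>2m_k(\varrho_i)$. Summing a geometric series shows that all these radii are at most $1+4m_k(2)^{1/2}\leq2$. The process therefore stops. We obtain $\varrho\geq1$ and $\delta=m_k(\varrho)^{1/2}$ with
$$ \varrho+\delta\leq2, \qquad m_k(\varrho+\delta)\leq2\delta^2. $$

Choose $\tau\geq k$ with $M(\varrho,\tau)\geq\delta^2\tau/2$, and a point $|x_k|\leq\varrho$ at which the supremum defining $M(\varrho,\tau)$ is attained. Put
$$ A=\delta^2\tau, \qquad N=\lceil\delta^{3/2}\tau\rceil, \qquad h=(\delta\tau)^{-1}. $$
Since $A\geq M(1,\tau)$ we have $A/\log\tau\to\infty$. Hence \eqref{Symb:Scales} holds and $\log(1/\delta)=o(A)$. Moreover
\begin{equation}
\label{Symb:Growth}
   |p_{j,k}(x,\xi)|\leq e^{2A(1+|\xi|)} \quad\textrm{on }\Omega.
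\end{equation}

Let $a_\alpha$ be a nonzero coefficient of $P_j$. Its order of vanishing is bounded on compact sets. Thus there are $c,l>0$ such that $\sup|a_\alpha|\geq ct^l$ on every ball of radius $t\leq1/2$ centred in $\{|x|\leq2\}$. By Cauchy's inequalities in $\xi$, the supremum of $|p_{j,k}|$ on any fixed neighbourhood of a point $(x,0)\in\Omega$ is at least $c'\delta^l=e^{-o(A)}$. After extraction the profiles exist, and \eqref{Symb:Hartogs} with upper semicontinuity gives (a). Applying \eqref{Symb:Hartogs} to $\{0\}\times\{|\xi|\leq1\}$ shows that some $\phi_j$ takes a value at least $1/2$. This is (b).

After rescaling, \eqref{Intro:Leibniz} becomes the series \eqref{Symb:Sum} extended over all $\alpha$. Estimate a term with $|\alpha|\geq N$ by \eqref{Symb:Growth} and Cauchy's inequalities, using polydiscs of radius $|\alpha|/A$ in $\xi$ and of fixed radius in $x$. On compact sets the term is at most $e^{CA}(ChA)^{|\alpha|}$. The sum of these terms is negligible, so Theorem \ref{Symb:Product} gives (c).
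\end{proof}

The description of the units rests on an analogue of Picard's theorem.

\begin{lem}
\label{Symb:Picard}
   Let $T\in\Dinf(D)$. If $T-c_1$ and $T-c_2$ have right inverses in $\Dinf(D)$ for two distinct constants $c_1,c_2$, then $T$ is the multiplication by a function.
\end{lem}
\begin{proof}
Let $(T-c_j)R_j=1$. If $T,R_1,R_2$ have finite order, then orders add and $T$ has order zero.

Otherwise apply Lemma \ref{Symb:Blowup} to $T-c_1$, $T-c_2$, $R_1$, $R_2$, and call the profiles $\phi_1,\phi_2,\psi_1,\psi_2$. By (c), $\phi_j+\psi_j=0$, so all four functions are pluriharmonic. By (a) they vanish when $\xi=0$. By (b) we may assume that $\phi_1\not\equiv0$, and then $\phi_1$ takes both signs.

The symbols of $T-c_1$ and $T-c_2$ differ by a constant. Hence $\phi_2=\phi_1$ on the open set where $\phi_1>0$, and so everywhere by analyticity. At a point where $\phi_1<0$, both rescaled symbols tend to zero by \eqref{Symb:Hartogs}. This contradicts $c_1\neq c_2$.
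\end{proof}

\begin{proof}[Proof of Theorem \ref{Intro:DinfThm}]
The coefficients are holomorphic, so a nonzero section of $\Dinf$ on $X$ is nonzero on every coordinate ball. We may therefore take $X=D$.

Let $P,Q$ be nonzero. If both have finite order, the principal symbol of $PQ$ is nonzero. Otherwise $PQ\neq0$ by Lemma \ref{Symb:Blowup}(c), since profiles are finite almost everywhere. This proves (i).

Now let $P$ be invertible and put $T_j=Px_jP^{-1}$. For $|c|>3$ the operator $T_j-c=P(x_j-c)P^{-1}$ is invertible. By Lemma \ref{Symb:Picard}, $T_j$ is a function $t_j(x)$. In terms of symbols, the relation $Px_j=t_jP$ reads $\d_{\xi_j}p=(t_j-x_j)p$. Therefore
$$ p(x,\xi)=p(x,0)\,e^{(t(x)-x)\cdot\xi}. $$
The growth condition on $p$ forces $t(x)=x$ wherever $p(x,0)\neq0$. Thus $P$ is the multiplication by $p(x,0)$, and this function has no zeros because $P(P^{-1}1)=1$. The converse is clear.
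\end{proof}

\section{Contact points}
In this section we prove Theorem \ref{Symb:Product}. We write $B_r$ for the open ball of radius $r$ centred at the origin and $|E|$ for Lebesgue measure. The next lemma is a form of the estimate in \cite{Lin,CC}. We include a proof, which also gives a Lipschitz choice of the slopes.

\begin{lem}
\label{Cont:Lemma}
   Given $d\geq2$ and $C_0,\eta>0$, there is $K$ with the following property. Let $f$ be subharmonic near $\overline B_4\subset\R^d$, with $f\leq C_0$ on $B_4$ and $\int_{B_1}|f|\leq C_0$. Then there are a set $E\subset B_1$ with $|B_1\setminus E|\leq\eta$ and a $K$-Lipschitz map $\Gamma:\R^d\to\R^d$ with $|\Gamma|\leq K$ on $B_1$, such that
   $$ f(w)\geq-K, \qquad f(w+v)\leq f(w)+\Gamma(w)\cdot v+K|v|^2 $$
   for all $w\in E$ and $|v|\leq3$.
\end{lem}
\begin{proof}
Let $M\geq\max(1,C_0,C_0/\eta)$. Put $F=\max\big(f,M(|w|^2-9)\big)$ on $B_4$ and $F=M(|w|^2-9)$ outside $B_4$. This function is subharmonic on $\R^d$ and satisfies $-9M\leq F\leq M(1+|w|^2)$. On $B_1$ it equals $f$ outside a set of measure at most $C_0/(8M)\leq\eta/2$.

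For $L\geq M$, let $g_0$ be the least concave majorant of $F_0=F-L|w|^2$, and put $g=g_0+L|w|^2$. Then $F\leq g\leq M(1+|w|^2)$, and
$$ g(w)=\sup\sum_i\lambda_i\big(F(w+v_i)-L|v_i|^2\big), $$
the supremum being over finite families with $\lambda_i\geq0$, $\sum\lambda_i=1$ and $\sum\lambda_iv_i=0$. Thus $g$ is a continuous supremum of subharmonic functions, and so it is subharmonic. The inequalities $\Delta g\geq0$ and $D^2g\leq2L$ imply $-2(d-1)L\leq D^2g\leq2L$. In particular $g\in C^{1,1}$ and $0\leq\Delta g\leq2dL$.

Testing against a cutoff function gives $\int_{B_2}\Delta g\leq CM$. The interior $L^2$ estimate for the Laplacian then yields
\begin{equation}
\label{Cont:L2}
   \int_{B_1}|D^2g|^2\leq C\int_{B_2}\big((\Delta g)^2+g^2\big)\leq CLM,
\end{equation}
where $C$ depends only on $d$.

Suppose that $g_0$ is twice differentiable at $w$ with negative definite Hessian, and let $\ell$ be its tangent affine function at $w$. By concavity, $\ell-g_0$ has a positive lower bound outside each neighbourhood of $w$. If $F_0(w)<g_0(w)$, upper semicontinuity would give $F_0\leq\ell-c$ on all of $\R^d$ for some $c>0$. Then $g_0\leq\ell-c$, which is false at $w$.

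It follows that $2L$ is an eigenvalue of $D^2g$ almost everywhere on $\{g>F\}$. By \eqref{Cont:L2},
$$ |B_1\cap\{g>F\}|\leq CM/L, $$
and this is at most $\eta/2$ when $L$ is large. Take $E=B_1\cap\{g=f\}$ and $\Gamma=\nabla g$. For $w\in E$ and $|v|\leq3$ we have $f(w)\geq-9M$ and
$$ f(w+v)\leq g(w+v)\leq f(w)+\Gamma(w)\cdot v+L|v|^2. $$
The bounds on $g$ and $D^2g$ give the required bounds on $\Gamma$.
\end{proof}

We turn to Theorem \ref{Symb:Product}. The assertion is local. A translation and a dilation only multiply $h_k$ by a constant, so we may assume that $\overline B_4\subset\Omega$ and prove convergence on $B_{1/2}$. We have $|p|,|q|\leq e^{CA}$ on $B_4$, and $\eps:=hA\to0$.

We first rewrite \eqref{Symb:Sum} as a Gaussian integral. Let $\delta=1/(2\sqrt n)$ and, for $z=(x,\xi)\in B_{1/2}$, put
$$ \Phi(w,\tilde w)=p(x,\xi+w)\,q(x+\tilde w,\xi)\,e^{-w\cdot\tilde w/h}, \qquad
   I(z)=\frac{1}{(\pi h)^n}\int_{|w|\leq\delta}\Phi(w,\bar w)\,dw. $$
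Here $dw$ is Lebesgue measure on $\C^n$. By orthogonality of the monomials,
$$ I(z)=\sum_\alpha\gamma_{|\alpha|}\frac{h^{|\alpha|}}{\alpha!}\,\d_\xi^\alpha p\;\d_x^\alpha q, \qquad
   \gamma_m=\int_0^{\delta^2/h}\frac{t^{m+n-1}e^{-t}}{(m+n-1)!}\,dt. $$
We have
$$ 0\leq1-\gamma_m\leq2^{m+n}e^{-\delta^2/2h}, \qquad \gamma_{|\alpha|}h^{|\alpha|}\alpha!\leq\delta^{2|\alpha|}, $$
the second bound because $|w^\alpha|\leq\delta^{|\alpha|}$ on the domain of integration. Cauchy's inequalities on polydiscs of radius $2\delta$ show that $I$ differs from \eqref{Symb:Sum} by at most
$$ Ce^{CA}\bigg(e^{-\delta^2/2h}\sum_{|\alpha|<N}\Big(\frac{hN}{2\delta^2}\Big)^{|\alpha|}+\sum_{|\alpha|\geq N}4^{-|\alpha|}\bigg). $$
By \eqref{Symb:Scales}, $r-I$ is negligible.

Next we choose the points at which the two symbols will be evaluated. Fix $\eta>0$ and apply Lemma \ref{Cont:Lemma} in $\R^{4n}=\C^{2n}$ to
$$ f=A^{-1}\log|p|, \qquad g=A^{-1}\log|q|. $$
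We obtain sets $E_p,E_q$ and a constant $K$ independent of $k$. Write the real linear forms in the lemma as real parts of complex linear forms, and keep only the $\xi$-components for $p$ and the $x$-components for $q$. This gives $K$-Lipschitz maps $\mu,\lambda:\C^{2n}\to\C^n$, bounded by $K$ on $B_1$, such that
\begin{equation}
\label{Cont:Touch}
\begin{aligned}
   |p(z'+(0,w))|&\leq|p(z')|\,e^{A\re\mu(z')\cdot w+AK|w|^2}, && z'\in E_p,\\
   |q(z''+(w,0))|&\leq|q(z'')|\,e^{A\re\lambda(z'')\cdot w+AK|w|^2}, && z''\in E_q,
\end{aligned}
\end{equation}
for $|w|\leq3$.

For large $k$ and $z=(x,\xi)\in B_{1/2}$, the contraction principle gives a unique solution $(s,t)$ of
\begin{equation}
\label{Cont:Fixed}
   s=\eps\mu(x,\xi+t), \qquad t=\eps\lambda(x+s,\xi).
\end{equation}
It satisfies $|s|,|t|\leq\eps K$ and is Lipschitz in $z$ with constant $O(\eps)$. Put
$$ z'=(x,\xi+t), \qquad z''=(x+s,\xi). $$
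The maps $z\mapsto z'$ and $z\mapsto z''$ take $B_{1/2}$ into $B_1$. They tend uniformly to the identity, and their bi-Lipschitz constants tend to $1$. For large $k$, taking preimages under either map at most doubles measures. Hence the set
$$ Z=\{z\in B_{1/2}:z'\in E_p,\ z''\in E_q\} $$
satisfies $|B_{1/2}\setminus Z|\leq4\eta$.

We now move the contour, as in the method of stationary phase in the complex domain \cite{Sj}. For $0\leq\theta\leq1$ let
$$ J(\theta)=\frac1{(\pi h)^n}\int_{|w|\leq\delta}\Phi(w+\theta t,\bar w+\theta s)\,dw. $$
Since $\Phi$ is holomorphic, differentiation in $\theta$ amounts to applying the constant vector field $t\cdot\d_w+s\cdot\d_{\bar w}$ to the integrand. Thus $J'(\theta)$ is an integral over the sphere $|w|=\delta$. On that sphere $\re\,(w+\theta t)\cdot(\bar w+\theta s)\geq\delta^2/2$ for large $k$. Therefore
$$ J(1)-I(z)=O\big(h^{-n}e^{CA-\delta^2/2h}\big), $$
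which is negligible.

For $z\in Z$ define
$$ F(w)=e^{-A\mu(z')\cdot w}\,\frac{p(z'+(0,w))}{p(z')}, \qquad G(w)=e^{-A\lambda(z'')\cdot w}\,\frac{q(z''+(w,0))}{q(z'')}. $$
Equations \eqref{Cont:Fixed} say that $s/h=A\mu(z')$ and $t/h=A\lambda(z'')$. Consequently
$$ J(1)=p(z')\,q(z'')\,e^{-s\cdot t/h}\,\frac1{(\pi h)^n}\int_{|w|\leq\delta}F(w)G(\bar w)\,e^{-|w|^2/h}\,dw. $$
We have $F(0)=G(0)=1$, and $|F(w)|,|G(w)|\leq e^{AK|w|^2}$ by \eqref{Cont:Touch}. Using the Schwarz lemma when $|w|\leq A^{-1/2}$, we get
$$ |F(w)G(\bar w)-1|\leq C_KA^{1/2}|w|\,e^{2AK|w|^2}, \quad |w|\leq\delta. $$
Since $hA\to0$, the normalized integral in the formula for $J(1)$ tends to $1$, uniformly on $Z$. Also $|s\cdot t|/h\leq\eps K^2A=o(A)$. Finally $|p(z')q(z'')|\geq e^{-2KA}$, so the negligible errors are small compared with $J(1)$. We conclude that
\begin{equation}
\label{Cont:Main}
   A^{-1}\log|r(z)|=f(z')+g(z'')+o(1) \quad\textrm{uniformly for }z\in Z.
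\end{equation}

The norm of $f(z')-\phi(z')$ in $L^1(B_{1/2})$ is at most $2\|f-\phi\|_{L^1(B_1)}$, which tends to zero. Approximating $\phi$ by continuous functions shows in the same way that $\phi(z')\to\phi(z)$ in $L^1(B_{1/2})$. Hence $f(z')\to\phi$, and likewise $g(z'')\to\psi$, in $L^1(B_{1/2})$. Since $|B_{1/2}\setminus Z|\leq4\eta$ and $\eta$ is arbitrary, \eqref{Cont:Main} proves Theorem \ref{Symb:Product}.

\section{The watermelon bound}
It remains to prove Proposition \ref{Symb:Lower}. The argument is that of \cite[Section 4]{DKSU}. The point to check is that it only needs decay along a sequence of values of the parameter.

After a translation and a rotation in the $y$ variable we may assume that $a=0$, $\nu=e_1$ and
$$ S(P)\subset\{y_1\leq0\}\cap\{|y|\leq R\}. $$
If the proposition fails, there are $c>0$ and a sequence $\tau\to\infty$ along which
\begin{equation}
\label{Water:Decay}
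   |p(x,\xi)|\leq e^{-c\tau}, \quad x\in V, \quad |\xi-\tau e_1|\leq\rho\tau.
\end{equation}
Fix $L\geq\max(1,2/\rho,2/c)$ with $\rho^2L^2/16\geq R+2$, and let $h=L/\tau$ run through the corresponding sequence. For $x\in V$ put $u=k_x$. We write its Segal-Bargmann transform as
$$ Tu(z)=\langle u,e^{-(z-y)^2/2h}\rangle=e^{-z^2/2h}F(z), \qquad F(z)=\langle u,e^{(z\cdot y-y^2/2)/h}\rangle. $$
The Fourier representation of the Gaussian gives
$$ F(z)=(2\pi h)^{-n/2}\int_{\R^n}e^{-t^2/2h}\,p\Big(x,\frac{z+it}{h}\Big)\,dt. $$

Suppose that $|z-Le_1|\leq1$. For $|t|\leq\rho L/2$, the frequency $(z+it)/h$ lies in the ball where \eqref{Water:Decay} holds. This part of the integral is at most $e^{-cL/h}$. For the remaining values of $t$ we use \eqref{Symb:PW} and $H_P(\re z)\leq R$. They contribute at most $Ch^{-s}e^{(R-\rho^2L^2/16)/h}$. By the choice of $L$, for small $h$ in our sequence,
\begin{equation}
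\label{Water:Small}
   h\log|F(z)|\leq-1, \quad |z-Le_1|\leq1.
\end{equation}

The support condition gives a second estimate. Write $z=(w,z')$ with $w\in\C$ and $z'\in\R^{n-1}$. Apply \eqref{Symb:Carrier} with $\eps=h$ and maximize the exponent over $y_1\leq0$. For bounded $z$ this yields
\begin{equation}
\label{Water:Apriori}
   h\log|F(w,z')|\leq\tfrac12\min(\re w,0)^2+\tfrac12|z'|^2+o(1).
\end{equation}

Let $0<\eta\leq1/2$ and $|z'|\leq\eta$. On the disc $|w-L|\leq L+2\eta$ we have $\re w\geq-2\eta$, so \eqref{Water:Apriori} bounds $h\log|F(w,z')|$ by $3\eta^2$ for small $h$. On the disc $|w-L|\leq1/2$ the same function is at most $-1$, by \eqref{Water:Small}. Hadamard's three circles theorem gives
$$ h\log|F(w,z')|\leq3\eta^2-\frac{\log\frac{L+2\eta}{L+\eta}}{\log(2L+4\eta)}, \quad |w-L|\leq L+\eta. $$
The subtracted term is at least $c_L\eta$, with $c_L>0$ depending only on $L$. We can thus fix $\eta$, independently of $x\in V$, so that the right side is a negative number $-c'$.

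For real $z$ with $|z|\leq\eta$ we obtain
$$ |Tu(z)|\leq|F(z)|\leq e^{-c'/h} $$
for all small $h$ in the sequence. On the other hand, $(2\pi h)^{-n/2}Tu$ converges to $u$ in the sense of distributions on $\R^n$. Hence $k_x$ vanishes on $\{|y|<\eta\}$ for every $x\in V$, and then for every $x\in U$ by the identity theorem. This contradicts $0\in\Sigma(P)$. Proposition \ref{Symb:Lower} is proved, and with it Theorem \ref{Intro:SuppThm}.

\end{document}
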